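# Classifying spaces for arbitrary topological 2-groups and higher stacks

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that numerable Čech cohomology with coefficients in any topological 2-group, over any space, is classified by the fat realization of the Duskin nerve. The same holds for weak higher groups and for families of them. More generally, we determine exactly for which simplicial spaces the fat realization classifies bundles up to isomorphism, rather than only up to concordance. The main tool is a local-to-global theorem for homotopy invariance of ∞-sheaves. It also shows that concordant principal bundles are isomorphic for every smooth ∞-group.

## 1. Introduction

### 1.1 Previous results

Baez and Stevenson [BS, Theorem 1] proved that
$$\check H^1(M,\mathcal G)\cong [M,B|\mathcal G|]$$
when $\mathcal G$ is a well-pointed strict topological 2-group and $M$ is a paracompact Hausdorff space admitting good covers.

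The strongest extension I know is due to Stevenson [St, Theorem 1.1]. He removes the good covers and allows simplicial groups, as well as families of them over the base. He still needs a paracompact Hausdorff base and a strict group that is levelwise well-pointed (for families, well-sectioned and fibrant). Nikolaus and Waldorf [NW] give a smooth version for strict Lie 2-groups. Lurie [Lu, §7.1] treats coefficients without topology over paracompact spaces.

For more general coefficients, the known theorems classify bundles up to *concordance*, which identifies the two ends of a bundle over $M\times[0,1]$.

- Segal [S3, Proposition 4.3] treats good simplicial spaces over paracompact bases. Baas, Bökstedt and Kro [BBK, Theorem 7.12] treat them over bases of CW type.
- Berwick-Evans, Boavida de Brito and Pavlov [BBP] treat ∞-sheaves on manifolds. Pavlov [Pa] gives an analogue for topological spaces.
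- Sati and Schreiber [SS, Theorems 4.1.12 and 4.1.13] classify concordance classes for all smooth ∞-groups, and isomorphism classes of ordinary topological principal bundles.

At the end of [BBK, §2] the authors ask when equivalence of cocycles agrees with concordance.

### 1.2 New results

Fix a space $B$; the absolute case is $B=*$. Let $X$ be a nonempty simplicial space over $B$, and let $\|X\|$ be its fat realization, formed using only the face maps. Let $LX$ be the ∞-sheaf presented by $X$ for the topology of numerable open covers. For a space $M$ over $B$ put
$$H(M,X)=\pi_0\,LX(M).$$
This is the set of isomorphism classes of $X$-bundles. Under a Kan condition it is the set of Čech cocycles modulo coboundaries and refinement (§2.3). Write $[-,-]_B$ for homotopy classes of maps over $B$.

**Theorem A.** *There are a class $u\in H(\|X\|,X)$ and a natural surjection*
$$c\colon H(M,X)\to[M,\|X\|]_B,\qquad c(f^*u)=[f].$$
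*The map $c$ is bijective for every space $M$ over $B$ if and only if the following holds.*

> **(P)** *Let $\Pi$ be the space of paths in $X_0$ that lie in a fibre of $X_0\to B$. Then $\Pi$ has a numerable cover, on each member of which the two endpoint maps to $X_0$ are joined by a finite zigzag of continuous maps to $X_1$.*

*In particular, $c$ is always bijective if $X_0=B$.*

There is no cofibration, fibration, Kan, separation or paracompactness hypothesis. The case $X_0=B$ includes $\overline WG$ for every simplicial group $G$ over $B$. It also includes weak higher groups presented by reduced simplicial spaces, as in [He]. For nerves of topological 2-groupoids, (P) answers the question of [BBK] for the relation of simplicial homotopy.

**Corollary B.** *Let $\mathcal G$ be any topological 2-group, with Duskin nerve $\operatorname{Ner}\mathcal G$.*

1. *For every space $M$, Čech cohomology over numerable covers satisfies*
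$$\check H^1_{\rm num}(M,\mathcal G)\cong[M,\|\operatorname{Ner}\mathcal G\|].$$
*If $M$ is paracompact Hausdorff, the left side is $\check H^1(M,\mathcal G)$.*
2. *If $\mathcal G$ is well-pointed, then $\|\operatorname{Ner}\mathcal G\|\simeq B|\mathcal G|$. So (1) contains the theorem of [BS].*
3. *There is a countable metrizable $\mathcal G$ for which $\check H^1(S^2,\mathcal G)$ is countable and $[S^2,B|\mathcal G|]$ is uncountable. So the change of classifying space in (1) is necessary.*

The passage from concordance to isomorphism comes from the proof of the next theorem. Here $\tau_{\le n}$ is objectwise Postnikov truncation, $L$ is sheafification, and
$$\mathcal CA(M)=\operatorname*{hocolim}_{[k]\in\Delta^{\rm op}}A(M\times\Delta^k).$$
A map is *$(n+1)$-connected* if it is bijective on $\pi_k$ for $k\le n$ and surjective on $\pi_{n+1}$, at all base points.

**Theorem C.** *Let $A$ be an ∞-sheaf on spaces over $B$, or on smooth manifolds over a manifold $B$. For $n\ge0$ the following are equivalent.*

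- *(a) The sheaf $L\tau_{\le n}A$ is homotopy invariant.*
- *(b) The presheaf $\tau_{\le n}A$ is homotopy invariant.*
- *(c) The map $A(M)\to\mathcal CA(M)$ is $(n+1)$-connected for every $M$.*

The range in (c) does not depend on the dimension of $M$.

**Corollary D.**

1. *Let $G$ be any group object in ∞-sheaves on smooth manifolds. Concordant principal $G$-bundles over a manifold $M$ are isomorphic. Their isomorphism classes are in bijection with $[M,BG]$, where $BG=\mathcal C(\mathbf BG)(*)$.*
2. *Let $X$ be a simplicial space with $X_k=*$ for $k\le n$. For every space $M$, the map $c$ is induced by an $(n+1)$-connected map $LX(M)\to\mathsf{Top}(M\times\Delta^\bullet,\|X\|)$. This range is sharp.*

To my knowledge A–D are new. The concordance statement used along the way, Theorem 5, is a variant of the results in §1.1. I prove it because it is needed with no hypothesis on $M$ or $X$. Like [BS], and unlike [St], I use open covers rather than hypercovers. I make no claim about hypercover cohomology with untruncated coefficients.

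## 2. Sheaves for the numerable topology

### 2.1 Conventions

"Space" may mean topological space throughout, or $k$-space throughout, with no separation axiom. The proofs are the same. We use $k$-spaces whenever $B|\mathcal G|$ appears.

The site $\mathcal T$ is one of the following:

- nonempty spaces over $B$, with numerable open covers and $\mathbb I=[0,1]$;
- nonempty smooth manifolds over $B$, with open covers and $\mathbb I=\mathbb R$. Here $\Delta^k$ means the extended simplex.

Presheaves take the value $*$ on the empty space by convention. We fix a universe, and let presheaves take values in ∞-groupoids of a larger universe.

An open cover is *numerable* if it has a subordinate locally finite partition of unity. Such covers are stable under pullback and composition. We use two further facts.

**(N1)** An open cover is numerable if and only if it is refined by the preimage of an open cover of a metric space. Indeed, a partition of unity gives a map to the standard simplex in $\ell^1$, and metric spaces are paracompact.

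**(N2)** A numerable cover of $M\times[0,1]$ is refined by the preimage, under $h\times\mathrm{id}$, of an open cover of $M'\times[0,1]$, for some map $h\colon M\to M'$ to a metric space. Indeed, (N1) gives a map $M\times[0,1]\to Z$, and we take its adjoint $M\to Z^{[0,1]}$.

In particular, every numerable cover of $M\times\mathbb I$ has a numerable refinement by boxes $U\times J$, with $J$ an interval.

A *sheaf* is an ∞-sheaf. Sheafification $L$ is left exact [Lu, §6.2.2], and the maps it inverts are *local equivalences*. A simplicial or semisimplicial presheaf of sets is regarded as a presheaf by taking its homotopy colimit. Forgetting degeneracies does not change this colimit [Lu, Lemma 6.5.3.7]. We write $\operatorname{Map}$ for derived mapping spaces and $\operatorname{Hom}$ for strict simplicial mapping spaces.

A presheaf $F$ is *(homotopy) invariant* if $F(M)\to F(M\times\mathbb I)$ is always an equivalence. Here $M\times\mathbb I$ lies over $B$ through $M$. Invariant presheaves invert homotopy equivalences over $B$. The functor $\mathcal C$ is the reflection onto invariant presheaves (see [BBP, §2]). As an endofunctor of presheaves it preserves colimits.

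For $x,y\in F(N)$, let $F_{x,y}$ be the presheaf on $\mathcal T/N$ of paths from $x$ to $y$. The site $\mathcal T/N$ is again of the kind above.

### 2.2 A strict model for sheafification

The next lemma is a simplicial form of the classical comparison of Čech and sheaf cohomology on paracompact spaces [Go, II.5.10]. Its last step is a Brown–Gersten type argument; compare [Pa].

**Lemma 1.** *Let $F$ be an injectively fibrant simplicial presheaf, for the objectwise model structure. Put $F^+(M)=\operatorname{colim}_S\operatorname{Hom}(S,F)$, where $S$ runs over the covering sieves of $M$.*

1. *Each $F_k^+$ is a sheaf of sets.*
2. *Each $F^+(M)$ is a Kan complex, and restriction to an open subset is a Kan fibration.*
3. *The map $F\to F^+$ is a model for $F\to LF$.*

*Consequently, for every presheaf $F$,*
$$LF(M)\simeq\operatorname*{colim}_S\operatorname{Map}(S,F).\tag{$*$}$$

*Proof.* (1) The presheaf $F_k^+$ is the ordinary plus construction of $F_k$, so it is separated. Take a matching family in $F_k^+$. After refinement, it is given by elements $x_i\in F_k(U_i)$ on a numerable cover of $M$, such that $x_i$ and $x_j$ agree on the members of a numerable cover $\mathcal V_{ij}$ of $U_i\cap U_j$.

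By (N1), choose a map $\phi\colon M\to M'$ to a metric space and an open cover $(U'_i)$ of $M'$ with $\phi^{-1}U_i'\subset U_i$. Choose a locally finite family of closed sets $K_i\subset U_i'$ whose interiors cover $M'$. Each $z\in M'$ has an open neighbourhood $N_z$ such that:

- $N_z\subset K_{i(z)}$ for some index $i(z)$;
- $N_z\subset U'_j$ for the finitely many $j$ with $z\in K_j$;
- $N_z$ misses all other $K_j$.

Give $\phi^{-1}N_z$ a numerable cover refining $\mathcal V_{i(z)j}$ for these finitely many $j$. On its members take the restrictions of $x_{i(z)}$. Together these sets form a numerable cover of $M$.

Suppose a member $V$ chosen for $z$ meets a member chosen for $w$. Then $N_z$ meets $K_{i(w)}$, so $V$ lies in a member of $\mathcal V_{i(z)i(w)}$. Hence $x_{i(z)}|_V=x_{i(w)}|_V$. The chosen elements therefore match in $F_k$ itself and define an element of $F_k^+(M)$. By separatedness, it glues the original family.

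(2) Let $U\subset M$ be open. The map $F^+(M)\to F^+(U)$ is the filtered colimit of the maps $\operatorname{Hom}(S,F)\to\operatorname{Hom}(S',F)$, where $S$ covers $M$, $S'$ covers $U$, and $S'\subset S$. These are Kan fibrations between Kan complexes, by injective fibrancy.

(3) By (1), $F\to F^+$ is levelwise sheafification, so it is a local equivalence. It remains to show that $A=F^+$ is a sheaf.

Let $(U_\alpha)_{\alpha<\lambda}$ be a locally finite family of cozero sets in an object of $\mathcal T$. It is a numerable cover of its union $W$. Let $S$ be the sieve it generates on $W$. We show, by induction on the ordinal $\lambda$ and for all such families at once, that
$$A(W)=\operatorname{Hom}(S,A)\to\operatorname{Map}(S,A)$$
is an equivalence. The case $\lambda=0$ is trivial. Write $W_\mu$ and $S_\mu$ for the union and the sieve of $(U_\alpha)_{\alpha<\mu}$.

If $\lambda=\mu+1$, then $S$ is the homotopy pushout of $S_\mu\leftarrow S_\mu\cap U_\mu\to U_\mu$. Also
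$$A(W)=A(W_\mu)\times_{A(W_\mu\cap U_\mu)}A(U_\mu)$$
is a homotopy pullback, by (2). Apply the induction hypothesis to $(U_\alpha)_{\alpha<\mu}$ and $(U_\alpha\cap U_\mu)_{\alpha<\mu}$.

If $\lambda$ is a limit, then $S=\operatorname{hocolim}_{\mu<\lambda}S_\mu$. Also $A(W)=\lim A(W_\mu)$ is the limit of a continuous tower of Kan fibrations, hence a homotopy limit. This completes the induction.

The sieves generated by locally finite cozero covers are stable under pullback. Every covering sieve $S'$ of $M$ contains such a sieve $S$. The inclusion $S\to S'$ is a colimit of pullbacks of $S\to M$ to representables, so $\operatorname{Map}(-,A)$ inverts it. Thus $A$ satisfies descent for $S'$. ∎

The same proof works on any full subcategory of $\mathcal T$ closed under nonempty open subspaces. By $(*)$, $L$ commutes with restriction to such subcategories and to slices. Also by $(*)$, sections of $LF$ lift locally to $F$.

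### 2.3 Čech cocycles

The Čech nerve $\check C\mathcal U$ of an open cover, ordered or unordered, is a projectively cofibrant model of the sieve it generates. Suppose that $X(U)$ is a Kan complex for each open $U\subset M$. Then $(*)$ gives
$$H(M,X)=\operatorname*{colim}_{\mathcal U\ \text{numerable}}\{\text{simplicial maps }\check C\mathcal U\to X\}/\text{simplicial homotopy}.\tag{$**$}$$

## 3. Homotopy invariance is a local property

We move from $M\times0$ to $M\times1$ along graphs of partial sums of a partition of unity, as in the classical argument for numerable bundles (compare [Do]). The steps are made so small that we never need a trivialization over a whole strip $U\times\mathbb I$. No group structure is then required.

**Lemma 2.** *Let $\mathcal W$ be a numerable cover of $M\times\mathbb I$. There are an ordinal $\lambda$, maps $g_\alpha\colon M\to[0,1]$ for $\alpha\le\lambda$ (smooth in the smooth case) with $g_0=0$ and $g_\lambda=1$, and closed sets $K_\alpha$ contained in open sets $U_\alpha$ for $\alpha<\lambda$, such that:*

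1. *For $\beta\le\alpha$, the set $O_{\beta\alpha}=M\setminus\bigcup_{\beta\le\gamma<\alpha}K_\gamma$ is open, and $g_\beta=g_\alpha$ on it.*
2. *The graphs of $g_\alpha$ and $g_{\alpha+1}$ over $U_\alpha$ lie in a single member $W_\alpha$ of $\mathcal W$.*
3. *The cover $\{U_\alpha,M\setminus K_\alpha\}$ is numerable. For each limit ordinal $\alpha\le\lambda$, the family $\{O_{\beta\alpha}\}_{\beta<\alpha}$ is a numerable cover of $M$.*

*Proof.* Such data pull back along maps $M\to M'$. By (N2) we may therefore assume that $M$ is metrizable, so that all its open covers are numerable.

By compactness of $[0,1]$, there are a locally finite partition of unity $(\phi_a)$ on $M$ and numbers $\varepsilon_a>0$ with the following property. For each interval $J\subset[0,1]$ of length at most $2\varepsilon_a$, the set $\operatorname{supp}\phi_a\times J$ lies in a member of $\mathcal W$. Splitting each $\phi_a$ into finitely many equal summands, we may assume $\phi_a\le\varepsilon_a$.

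Well-order the indices and put $f_a=\sum_{b<a}\phi_b$. For each $a$, choose a finite smooth partition of unity $(\chi_{a,l})_l$ on $[0,1]$ whose supports have diameter at most $\varepsilon_a$. The functions
$$\psi_{a,l}=\phi_a\cdot(\chi_{a,l}\circ f_a)$$
form a locally finite partition of unity. List them lexicographically as $(\psi_\alpha)_{\alpha<\lambda}$. Put $g_\alpha=\sum_{\beta<\alpha}\psi_\beta$ and $K_\alpha=\operatorname{supp}\psi_\alpha$.

For $\alpha=(a,l)$ we have
$$f_a\le g_\alpha\le g_{\alpha+1}\le f_a+\varepsilon_a,\qquad f_a(K_\alpha)\subset\operatorname{supp}\chi_{a,l}.$$
So on $K_\alpha\subset\operatorname{supp}\phi_a$, both $g_\alpha$ and $g_{\alpha+1}$ take values in one interval of length at most $2\varepsilon_a$. Their graphs over $K_\alpha$ thus lie in one $W_\alpha\in\mathcal W$. Let $U_\alpha$ be the open set over which both graphs lie in $W_\alpha$. This gives (2). Local finiteness gives (1) and (3). ∎

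Let $p\colon M\times\mathbb I\to M$ be the projection, and let $i_0,i_1$ be the inclusions at $0$ and $1$. Call $P\in A(M\times\mathbb I)$ *locally stationary* if, on each member $W$ of some numerable cover, $P|_W$ is equivalent to the pullback of an element of $A(p(W))$.

**Proposition 3.** *Let $A$ be a sheaf. If $P\in A(M\times\mathbb I)$ is locally stationary, then $i_0^*P\simeq i_1^*P$. If every section over every $M\times\mathbb I$ is locally stationary, then the presheaf $\pi_0A$ is invariant.*

*Proof.* Use the model of Lemma 1 for $A$, and represent $P$ by a vertex. Apply Lemma 2 to a cover on which $P$ is stationary. Let $\Gamma_\alpha=(\mathrm{id},g_\alpha)\colon M\to M\times\mathbb I$ and $P_\alpha=\Gamma_\alpha^*P$.

*One step.* Fix $\alpha<\lambda$, and put $U=U_\alpha$ and $V=M\setminus K_\alpha$. We construct an edge $e_\alpha\colon P_\alpha\to P_{\alpha+1}$ that is degenerate on $V$.

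Choose an edge $\gamma\colon P|_{W_\alpha}\to p^*Q$ in $A(W_\alpha)$. Pulling it back along the two graphs gives edges
$$P_\alpha|_U\to Q|_U\leftarrow P_{\alpha+1}|_U,$$
which form a horn $\Lambda^2_2\to A(U)$. The graphs coincide over $U\cap V$, so both edges restrict there to the same edge $\delta$. The restricted horn is filled by $s_0\delta$.

Since $A(U)\to A(U\cap V)$ is a Kan fibration, the horn has a filler restricting to $s_0\delta$. Its remaining edge $P_\alpha|_U\to P_{\alpha+1}|_U$ is degenerate on $U\cap V$. Glue it to the degenerate edge on $P_\alpha|_V$ to obtain $e_\alpha$.

*Composing the steps.* By transfinite recursion we construct edges $E_\alpha\colon P_0\to P_\alpha$, for $\alpha\le\lambda$, such that
$$E_\alpha=E_\beta\ \text{ on }O_{\beta\alpha}\quad\text{for all }\beta\le\alpha.$$
Let $E_0$ be degenerate.

Given $E_\alpha$, the edges $E_\alpha$ and $e_\alpha$ form a horn $\Lambda^2_1\to A(M)$. On $V=M\setminus K_\alpha$ it is filled by $s_1(E_\alpha|_V)$. Lift this filler along the fibration $A(M)\to A(V)$, and let $E_{\alpha+1}$ be the remaining edge. It equals $E_\alpha$ on $V$. This suffices, because $O_{\beta,\alpha+1}=O_{\beta\alpha}\cap V$.

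Let $\alpha$ be a limit. For $\beta<\beta'<\alpha$ we have $O_{\beta\alpha}\subset O_{\beta'\alpha}\cap O_{\beta\beta'}$. So the edges $E_\beta|_{O_{\beta\alpha}}$ agree on overlaps. They glue, by Lemma 2(3) and Lemma 1(1), to an edge $E_\alpha$. Its endpoints are $P_0$ and $P_\alpha$, because $g_\beta=g_\alpha$ on $O_{\beta\alpha}$.

The edge $E_\lambda$ joins $i_0^*P$ to $i_1^*P$.

For the last assertion, pull $P$ back along $(m,t,s)\mapsto(m,st)$ and apply the first assertion with base $M\times\mathbb I$. This gives $P\simeq p^*i_0^*P$. So $p^*$ is surjective on $\pi_0$. It is injective because $pi_0=\mathrm{id}$. ∎

**Proof of Theorem C.** We prove (a)⇔(b) by induction on $n\ge-1$, for all bases $B$ at once. For $n=-1$ both statements hold: every $(-1)$-truncated presheaf is invariant, because $p$ has a section.

Let $n\ge0$. A presheaf $F$ is invariant if and only if $\pi_0F$ and all the path presheaves $F_{x,y}$ are invariant. For sections $x,y$ of $F$ we have
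$$(\tau_{\le n}F)_{x,y}\simeq\tau_{\le n-1}(F_{x,y}),\qquad (LF)_{x,y}\simeq L(F_{x,y}).$$

*(a)⇒(b).* Let $P\in A(M\times\mathbb I)$. By (a), $P$ and $p^*i_0^*P$ become equivalent in $L\tau_{\le n}A$. By the displayed formulas, they are locally equivalent in $A$. So $P$ is locally stationary, and $\pi_0A$ is invariant by Proposition 3.

For sections $x,y$ of $A$, the sheaf
$$L\tau_{\le n-1}(A_{x,y})\simeq(L\tau_{\le n}A)_{x,y}$$
is invariant by (a). By induction, applied to the sheaf $A_{x,y}$, the presheaf $\tau_{\le n-1}(A_{x,y})$ is invariant. This proves (b).

*(b)⇒(a).* We prove by induction on $n$ that $LF$ is invariant for every invariant $n$-truncated presheaf $F$.

A section of $LF$ over $M\times\mathbb I$ lifts to $F$ on the boxes $U\times J$ of a numerable cover. Since $F(U)\simeq F(U\times J)$, the section is locally stationary. So $\pi_0LF$ is invariant by Proposition 3.

Let $x,y\in LF(N)$ and put $D=(LF)_{x,y}$. We must show that the map of sheaves $D\to D(-\times\mathbb I)$ on $\mathcal T/N$ is an equivalence. This can be checked on a numerable cover of $N$, so we may assume that $x$ and $y$ come from $F$. Then $D\simeq L(F_{x,y})$, which is invariant by induction.

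*(b)⇒(c).* Put $E_k=A(M\times\Delta^k)$. By (b), the simplicial object $\tau_{\le n}E_\bullet$ is essentially constant, with value $T=\tau_{\le n}E_0$. Let $E'_\bullet$ be the homotopy fibre of $E_\bullet\to T$ over any point. Homotopy colimits commute with base change, so it suffices to show that $E'_0\to\operatorname{hocolim}E'_\bullet$ is $(n+1)$-connected.

Each $E'_k$ is $n$-connected, and a point of $E'_0$ makes $E'_\bullet$ pointed. Looping commutes with the homotopy colimit of a pointed, levelwise connected simplicial space [Ma, Theorem 12.3]. Hence $\operatorname{hocolim}E'_\bullet$ is $n$-connected, and
$$\pi_{n+1}\operatorname{hocolim}E'_\bullet=\pi_0\operatorname{hocolim}\Omega^{n+1}E'_\bullet$$
is a quotient of $\pi_{n+1}E'_0$.

*(c)⇒(b).* By (c), $\tau_{\le n}A\simeq\tau_{\le n}\mathcal CA$, and $\mathcal CA$ is invariant. ∎

## 4. The fat realization classifies concordance

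In this section $\mathcal T$ is the topological site, and all maps and homotopies are over $B$. For a space $Z$, the presheaf $\mathcal CZ$ is given by the Kan complexes $\mathsf{Top}_B(M\times\Delta^\bullet,Z)$. Thus $\pi_0\mathcal CZ(M)=[M,Z]_B$.

Call a nonempty simplicial or semisimplicial presheaf of sets $Y$ *special* if each $Y_k$ is a small coproduct of representables. Let $\bar Y_k$ be the corresponding disjoint union of spaces, and put $\|Y\|=\|\bar Y\|$. The map $Y\to\bar Y$ is a local equivalence, since covers by disjoint open sets are numerable.

For a cover $\mathcal U$ with totally ordered index set, let $\check C^<\mathcal U$ be the semisimplicial presheaf with $k$-simplices $\coprod_{i_0<\dots<i_k}U_{i_0}\cap\dots\cap U_{i_k}$. It is equivalent to the sieve generated by $\mathcal U$. Indeed, its fibre over a map $N\to M$ is the full simplex on the indices $i$ for which that map lands in $U_i$.

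**Lemma 4.**

1. *For special $Y$ there is an equivalence $\operatorname{Map}(Y,\mathcal CZ)\simeq\mathcal CZ(\|Y\|)$, natural in $Y$ and $Z$.*
2. *The presheaf $\mathcal CZ$ is a sheaf.*
3. *A local equivalence $Y\to Y'$ of special presheaves induces a homotopy equivalence $\|Y\|\to\|Y'\|$.*

*Proof.* (1) The left side is the homotopy limit of the semicosimplicial Kan complex $\mathcal CZ(\bar Y_\bullet)$. This is computed by the fat totalization. Its $r$-simplices are families of maps $\bar Y_k\times\Delta^k\times\Delta^r\to Z$ compatible with faces. Since $\Delta^r$ is compact Hausdorff, these are the maps $\|Y\|\times\Delta^r\to Z$.

(2) By (1), it suffices to show that $\|\check C^<\mathcal U\|\to M$ is a homotopy equivalence for every numerable cover $\mathcal U$. This is Segal's argument [S1, §4].

A point of the source is a pair $(m,t)$, where $t$ is a finitely supported probability vector on $\{i:m\in U_i\}$. A subordinate locally finite partition of unity $\rho$ gives a section $m\mapsto(m,\rho(m))$ and a homotopy $(m,(1-s)t+s\rho(m))$ over $M$. Each point of $M$ has a neighbourhood that meets only finitely many supports and lies in the corresponding sets $U_i$. So both formulas locally factor through a single piece $(U_{i_0}\cap\dots\cap U_{i_k})\times\Delta^k$, and they are continuous.

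(3) By (1) and (2), the map $[\|Y'\|,Z]_B\to[\|Y\|,Z]_B$ is bijective for every $Z$. Apply the Yoneda lemma. ∎

**The universal cocycle.** We use the cover given by barycentric subdivision; compare [tD]. Let $Y$ be special and simplicial. For $t\in\Delta^m$, list its coordinates as $t_{(0)}\ge\dots\ge t_{(m)}$, and put $t_{(k)}=0$ for $k>m$. The functions
$$\theta_k(t)=(k+1)\bigl(t_{(k)}-t_{(k+1)}\bigr)$$
are nonnegative, sum to $1$, and are unchanged by inserting zero coordinates. They define a continuous map $\|Y\|\to\ell^1$. By (N1), the sets $W_k=\{\theta_k>0\}$ form a numerable cover $\mathcal W$ of $\|Y\|$.

If $\theta_k(t)>0$, the set of positions of the $k+1$ largest coordinates of $t$ is well defined and locally constant in $t$. Let $a_k(t)\in[m]$ be its largest element. These sets increase with $k$, so $a_k(t)$ is nondecreasing in $k$. For $k_0<\dots<k_r$ define
$$W_{k_0}\cap\dots\cap W_{k_r}\to\bar Y_r,\qquad [y,t]\mapsto\bigl(a_{k_0}(t),\dots,a_{k_r}(t)\bigr)^*y,$$
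where the tuple is read as a monotone map $[r]\to[m]$.

For a face inclusion $\delta$ we have $a_k(\delta_*t)=\delta(a_k(t))$, so this map is well defined. It is continuous, because an open subset of $\|Y\|$ carries the quotient topology. Together these maps form a semisimplicial map $\check C^<\mathcal W\to\bar Y$. The zigzag
$$\|Y\|\leftarrow\check C^<\mathcal W\to\bar Y\leftarrow Y$$
is strictly natural in $Y$, and its backward arrows are local equivalences. It therefore defines a natural map $u_Y\colon\|Y\|\to LY$.

**Theorem 5.** *For every special simplicial $X$, the map $\mathcal Cu_X\colon\mathcal C\|X\|\to\mathcal CLX$ is an equivalence of presheaves.*

*Proof.* *Step 1: resolving $X$.* Regard $X$ as a presheaf on $\mathcal T\times\Delta$. It is the homotopy colimit of the representables $Y_j=U\times\Delta[m]$ mapping to it. Realizing in the simplicial direction gives $X\simeq\operatorname{colim}_jY_j$ in presheaves on $\mathcal T$.

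For $Y_j=U\times\Delta[m]$ we have $LY_j\simeq U$, and $u_{Y_j}$ is the projection $\|Y_j\|\to U$. This projection is a homotopy equivalence. To see this, regard $U$ as a semisimplicial object concentrated in degree $0$, and apply Lemma 4(3) to a vertex inclusion $U\to Y_j$.

*Step 2: a left inverse.* For a space $Z$, consider
$$u_X^*\colon\operatorname{Map}(LX,\mathcal CZ)\to\operatorname{Map}(\|X\|,\mathcal CZ).$$
By Lemma 4, each side is equivalent to $\operatorname{Map}(X,\mathcal CZ)$, naturally in $X$. So $u_X^*$ is the limit of the maps $u_{Y_j}^*$. These are equivalences by Step 1, hence so is $u_X^*$.

Take $Z=\|X\|$. We obtain a map $LX\to\mathcal C\|X\|$ whose composite with $u_X$ is the unit $\|X\|\to\mathcal C\|X\|$. Its extension to $\mathcal CLX$ is a left inverse of $\mathcal Cu_X$.

*Step 3: a replacement of $X$.* It remains to find a right inverse at each fixed $M$. By Lemma 4(3) and naturality, we may replace $X$ by any special $X'$ that receives a local equivalence from $X$. We claim that we can arrange
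$$X'(M\times\Delta^k)\simeq LX'(M\times\Delta^k)\quad\text{for all }k.\tag{$\dagger$}$$

Let $i\colon\mathcal T_0\subset\mathcal T$ be the small full subcategory of nonempty open subspaces of the spaces $M\times\Delta^k$ and of the summands of the $X_k$. On $\mathcal T_0$, choose a map of simplicial presheaves $i^*X\to A$ modelling sheafification. By the small object argument, factor it as $i^*X\to Y\to A$, where $Y$ is obtained by attaching cells $U\times\partial\Delta[m]\to U\times\Delta[m]$ and $Y\to A$ is an objectwise equivalence.

Each $Y_k$ is a small coproduct of representables. Let $X'$ be given by the same coproducts on $\mathcal T$. Then $X\to X'$ is the left Kan extension $i_!$ of $i^*X\to Y$. The functor $i_!$ preserves colimits and Čech nerves of open covers, so it preserves local equivalences. Thus $X\to X'$ is a local equivalence. Finally, $i^*X'=Y$ is a sheaf and $i^*$ commutes with $L$. This gives $(\dagger)$.

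*Step 4: a right inverse.* Assume that $X$ satisfies $(\dagger)$. Naturality of $u$ gives a commutative square of presheaves
$$\begin{array}{ccc}
\operatorname{colim}_j\mathcal C\|Y_j\|&\longrightarrow&\operatorname{colim}_j\mathcal CLY_j\\
\downarrow&&\downarrow\\
\mathcal C\|X\|&\xrightarrow{\ \mathcal Cu_X\ }&\mathcal CLX.
\end{array}$$
The top arrow is an equivalence by Step 1. Since $Y_j\simeq LY_j$ and $\mathcal C$ preserves colimits, the right arrow is $\mathcal CX\to\mathcal CLX$. By $(\dagger)$, it is an equivalence at $M$. Hence $\mathcal Cu_X$ has a right inverse at $M$. ∎

## 5. The classification theorems

**Proof of Theorem A.** Put $u=u_X$. Let $c$ be induced by
$$LX\to\mathcal CLX\simeq\mathcal C\|X\|.$$
Then $c(f^*u)=[f]$, so $c$ is surjective. By Theorem 5, its fibres are the concordance classes. So $c$ is bijective for all $M$ exactly when $\pi_0LX$ is invariant.

Suppose that $\pi_0LX$ is invariant. Evaluation $\Pi\times[0,1]\to X_0$ is a map over $B$, so the two endpoint maps are equivalent in $LX(\Pi)$. They therefore agree in the sheafification of $N\mapsto\pi_0X(N)$. This is condition (P).

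Conversely, assume (P), and let $P\in LX(M\times[0,1])$. On each box $U\times J$ of some numerable cover, $P$ is represented by a map $x\colon U\times J\to X_0$ over $B$. Choose $t_0\in J$ and consider
$$U\times J\to\Pi,\qquad (m,t)\mapsto\bigl(s\mapsto x(m,t_0+s(t-t_0))\bigr).$$
Pull back the cover in (P) along this map. On each member of the resulting numerable cover, $x$ is equivalent to the pullback of $x(-,t_0)$. So $P$ is locally stationary, and $\pi_0LX$ is invariant by Proposition 3.

If $X_0=B$, the two endpoint maps are equal, so (P) holds. ∎

**Proof of Corollary B.** (1) Regard $\mathcal G$ as a 2-groupoid with one object, and let $H\to G$ be its crossed module. The space $(\operatorname{Ner}\mathcal G)_k$ consists of the normalized weak 2-functors $[k]\to\mathcal G$, topologized inside a product of copies of $G$ and $H$. It is a point for $k=0$, so Theorem A applies.

For each $U$, the simplicial set $(\operatorname{Ner}\mathcal G)(U)$ is the nerve of the 2-group of continuous maps $U\to\mathcal G$. It is therefore a Kan complex [Du], and $(**)$ applies.

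We use the standard dictionary of [BFB]. Simplicial maps between these nerves are normalized weak 2-functors. Two such functors into a 2-groupoid have homotopic nerves exactly when there is a weak natural transformation between them. The dictionary preserves continuity: a homotopy divides each naturality square into two triangles, which one composes, and conversely one takes one triangle to be an identity.

So the term of $(**)$ indexed by $\mathcal U$ is the set of continuous weak 2-functors from the Čech groupoid to $\mathcal G$, modulo continuous weak natural isomorphism. This is $\check H^1(\mathcal U,\mathcal G)$ as defined in [BS, §4]. On a paracompact Hausdorff space every open cover is numerable.

(2) Let $Y$ be the diagonal of the double nerve of $\mathcal G$. Then $Y_k\cong(G\times H^k)^k$, and the ordinary realization $|Y|$ is homeomorphic to $B|\mathcal G|$ [BS, §5.2].

For 2-groups without topology, this diagonal is naturally weakly equivalent to the Duskin nerve [BC]. Applying this objectwise shows that $Y$ and $\operatorname{Ner}\mathcal G$ are equivalent presheaves. By Lemma 4(1) and the Yoneda lemma, $\|Y\|\simeq\|\operatorname{Ner}\mathcal G\|$.

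The degeneracies of $Y$ insert identity elements of $G$ and $H$. If $\mathcal G$ is well-pointed, they are closed cofibrations. In that case $\|Y\|\to|Y|$ is a homotopy equivalence [S2, Proposition A.1].

(3) We use a shrinking wedge of spheres, in the manner of [BM]. Give $\Lambda=\bigoplus_{n\ge1}\mathbb Z/2$ the subspace topology from $\prod_{n\ge1}\mathbb Z/2$. It is a countable metrizable group, and its basis elements $e_n$ converge to $0$. Let $\mathcal G$ have crossed module $\Lambda\to1$, so that $B|\mathcal G|=BB\Lambda$.

The group $\Lambda$ is totally disconnected, so continuous maps to it from open subsets of $S^2$ are locally constant. Hence
$$\check H^1(S^2,\mathcal G)=\check H^2(S^2;\Lambda^{\rm discrete})\cong\Lambda,$$
which is countable.

The bisimplices of degree $(1,1)$ give a continuous map $\sigma\colon\Lambda\times S^2\to BB\Lambda$, natural in $\Lambda$. It sends $\Lambda\times*$ and $0\times S^2$ to the base point. For the group $\mathbb Z/2$, the sphere $\sigma(1,-)$ generates $\pi_2BB(\mathbb Z/2)=\mathbb Z/2$.

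Choose disjoint closed discs $D_n\subset S^2$ converging to a point $z$ outside them. Let $q_n\colon D_n\to S^2$ collapse the boundary. For $\epsilon\in\prod_n\mathbb Z/2$, define $f_\epsilon\colon S^2\to BB\Lambda$ to be $\sigma(\epsilon_ne_n,q_n(-))$ on $D_n$ and the base point elsewhere.

This map is clearly continuous away from $z$. Since $e_n\to0$ and $S^2$ is compact, every neighbourhood of the base point contains $\sigma(e_n,S^2)$ for all large $n$. So it is continuous at $z$ as well.

The $n$th projection $\Lambda\to\mathbb Z/2$ is continuous, and it carries $[f_\epsilon]$ to
$$\epsilon_n\in[S^2,K(\mathbb Z/2,2)]=\mathbb Z/2.$$
Thus the uncountably many maps $f_\epsilon$ are pairwise non-homotopic. ∎

**Proof of Corollary D.** (1) Isomorphism classes of principal $G$-bundles over $M$ form the set $\pi_0\mathbf BG(M)$ [NSS]. The sheaf $\mathbf BG$ is connected, so $L\tau_{\le0}\mathbf BG=*$. By Theorem C,
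$$\pi_0\mathbf BG(M)\cong\pi_0\mathcal C(\mathbf BG)(M).$$
For every sheaf $A$ on manifolds, [BBP, Theorem 1.1] gives a natural equivalence $\mathcal CA(M)\simeq\operatorname{Map}(\operatorname{Sing}M,\mathcal CA(*))$. Apply it to $A=\mathbf BG$.

(2) Each simplicial set $X(U)$ is $n$-connected. Hence $L\tau_{\le n}LX\simeq L\tau_{\le n}X=*$. Theorems C and 5 give the stated connectivity.

For sharpness, let $X$ be the Eilenberg–Mac Lane simplicial group $K(\mathrm U(1),n+1)$ with its natural topology, and let $M=*$. Then $LX(*)=K(\mathrm U(1)^{\rm discrete},n+1)$, whereas $\|X\|\simeq K(\mathbb Z,n+2)$. The comparison map is neither injective on $\pi_{n+1}$ nor surjective on $\pi_{n+2}$. ∎

## References

- [BBK] N. Baas, M. Bökstedt, T. Kro, *Two-categorical bundles and their classifying spaces*, J. K-Theory 10 (2012); arXiv:math/0612549.
- [BBP] D. Berwick-Evans, P. Boavida de Brito, D. Pavlov, *Classifying spaces of infinity-sheaves*, arXiv:1912.10544.
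- [BC] M. Bullejos, A. Cegarra, *On the geometry of 2-categories and their classifying spaces*, K-Theory 29 (2003).
- [BFB] M. Bullejos, E. Faro, V. Blanco, *A full and faithful nerve for 2-categories*, Appl. Categ. Structures 13 (2005).
- [BM] M. Barratt, J. Milnor, *An example of anomalous singular homology*, Proc. Amer. Math. Soc. 13 (1962).
- [BS] J. Baez, D. Stevenson, *The classifying space of a topological 2-group*, arXiv:0801.3843.
- [Do] A. Dold, *Partitions of unity in the theory of fibrations*, Ann. of Math. 78 (1963).
- [Du] J. Duskin, *Simplicial matrices and the nerves of weak n-categories I*, Theory Appl. Categ. 9 (2002).
- [Go] R. Godement, *Topologie algébrique et théorie des faisceaux*, Hermann, 1958.
- [He] A. Henriques, *Integrating $L_\infty$-algebras*, Compos. Math. 144 (2008).
- [Lu] J. Lurie, *Higher Topos Theory*, Princeton University Press, 2009.
- [Ma] J. P. May, *The Geometry of Iterated Loop Spaces*, Lecture Notes in Math. 271, 1972.
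- [NSS] T. Nikolaus, U. Schreiber, D. Stevenson, *Principal ∞-bundles: general theory*, J. Homotopy Relat. Struct. 10 (2015).
- [NW] T. Nikolaus, K. Waldorf, *Four equivalent versions of non-abelian gerbes*, arXiv:1103.4815.
- [Pa] D. Pavlov, *Numerable open covers and representability of topological stacks*, arXiv:2203.03120.
- [S1] G. Segal, *Classifying spaces and spectral sequences*, Publ. Math. IHÉS 34 (1968).
- [S2] G. Segal, *Categories and cohomology theories*, Topology 13 (1974).
- [S3] G. Segal, *Classifying spaces related to foliations*, Topology 17 (1978).
- [SS] H. Sati, U. Schreiber, *Equivariant principal ∞-bundles*, arXiv:2112.13654.
- [St] D. Stevenson, *Classifying theory for simplicial parametrized groups*, arXiv:1203.2461.
- [tD] T. tom Dieck, *On the homotopy type of classifying spaces*, Manuscripta Math. 11 (1974).
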